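\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Gr}{\operatorname{Gr}}
\begin{document}

\begin{center}
\vspace*{1cm}
\textbf{THE LINEAR OPENNESS OF COMPOSITIONS:\\ A SHORT PROOF BY NESTED BALLS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent{\small\textbf{Abstract:} Durea and Strugariu proved that a set-valued
composition $G(F_1,F_2)$ of open and Lipschitz-like maps is open at the linear
rate $LC-MD$. We derive their theorem directly from the definitions. After a
change of scale, one use of each regularity assumption produces, inside a ball
centered at an approximate solution, a smaller ball of the same kind. These balls
shrink to an exact solution. No implicit multifunction theorem, variational
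principle, fixed point theorem or regularity criterion is needed. The proof keeps
the exact rate and works in metric spaces.}

\bigskip

\noindent{\small\textbf{Keywords:} linear openness $\cdot$ set-valued composition
$\cdot$ Lipschitz-like property $\cdot$ nested balls $\cdot$ fixed points}

\bigskip

\noindent{\small\textbf{Mathematics Subject Classification (2020):} 49J53 $\cdot$
47H04 $\cdot$ 54C60}

\section{Introduction}

The theorems of Lyusternik (1934) and Graves (1950) express the fact that openness
at a linear rate survives small Lipschitz perturbations. Dmitruk, Milyutin and
Osmolovskii \cite{DMO} presented this principle in metric form, and Ursescu
\cite{Urs} allowed both the map and its perturbation to be set-valued. Its
connection with fixed points was later explored by Arutyunov \cite{Arut}, Ioffe
\cite{Ioffe}, and Dontchev and Frankowska \cite{DF}.

In 2011, Durea and Strugariu \cite[Theorem 3.4]{DS1} brought several of these
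results under one theorem on compositions $H(x)=G(F_1(x),F_2(x))$ in Banach
spaces. Their proof first establishes an implicit multifunction theorem and a
Lipschitz estimate for a partial inverse of $G$. It then argues by contradiction
from the Ekeland Variational Principle. In \cite[Theorem 3.2]{DS2} they extended
the result to metric spaces. That proof combines the estimate for the partial
inverse, the equivalence between openness and metric regularity, and a Lyusternik
iteration with error terms. Two further proofs are due to Durea, Huynh, Nguyen and
Strugariu \cite{DHNS}. One uses error bounds for a lower semicontinuous envelope,
and the other uses coderivatives in Asplund spaces. Cibulka, Durea, Pan\c{t}iruc
and Strugariu \cite{CDPS} treated a directional version through a regularity
criterion of Ioffe type, which again rests on the Ekeland principle.

The aim of this note is a proof that needs none of these auxiliary results. The
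closest earlier argument is that of \cite{DS2}, and we correct the variables in
the same order as is done there. The difference lies in the induction hypothesis.
We attach to each approximate solution a ball of prescribed radius $r$, and ask
that its residual be less than $(1-q)r$, where $q=MD/(LC)$. This condition
reproduces itself exactly on a ball of radius $qr$ inside the first one. The
inclusion between the two balls keeps the construction in the region where the
assumptions hold, proves its convergence, and gives the rate $LC-MD$.

The ingredients of this device are classical. A bound of the form
``residual $<(1-q)\times$ radius'' is the usual hypothesis of local contraction
principles such as that of Dontchev and Hager \cite{DH}. A related bound is
carried along the orbit of a single multifunction in \cite[Theorem 3.1]{DTT}.
Working with systems of balls is in the spirit of \cite{DMO}, and our change of
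scale adapts the weighted maximum norm of \cite{DS1}. Our contribution is only
the proof obtained by putting them together; the theorem belongs to Durea and
Strugariu.

Section 2 fixes the terminology, and Section 3 contains the theorem and its whole
proof. In Section 4 we recover the fixed point estimate that motivated
\cite{DS1}. Section 5 explains why the additional steps of the earlier proofs can
be dropped.

\section{Preliminaries}

All spaces are metric, and every metric is denoted by $d$. We write $B(x,r)$ for
an open ball and $\overline{B}(x,r)$ for a closed one. Products carry the maximum
metric, so that a ball in a product is a product of balls. Distances to sets and
between sets are the usual infima, with $\inf\emptyset=\infty$. A set is
\emph{locally complete} (\emph{locally closed}) around a point if its intersection
with the closed ball of some radius $\delta>0$ about that point is complete
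(closed). For a multifunction $F:X\rightrightarrows Y$ and $A\subset X$, put
$\Gr F:=\{(x,y)\mid y\in F(x)\}$ and $F(A):=\bigcup_{x\in A}F(x)$.

\begin{df}
\label{one}
Consider $F:X\rightrightarrows Y$ and a point $(\bar x,\bar y)$ of its graph.

(i) $F$ is $L$-open around $(\bar x,\bar y)$ if, for some $\delta>0$,
\[
B(y,Lt)\subset F(B(x,t))
\]
whenever $(x,y)\in\Gr F\cap B((\bar x,\bar y),\delta)$ and $0<t<\delta$.

(ii) $F$ is $M$-Lipschitz-like around $(\bar x,\bar y)$ if, for some $\delta>0$,
\[
d(y,F(x'))\leq M\,d(x,x')
\]
whenever $(x,y)\in\Gr F\cap B((\bar x,\bar y),\delta)$ and
$x'\in B(\bar x,\delta)$.
\end{df}

The versions for a map of two variables read as follows.

\begin{df}
\label{two}
Consider $G:Y\times Z\rightrightarrows W$ and a point $(\bar y,\bar z,\bar w)$ of
its graph.

(i) $G$ is $C$-open in $y$, uniformly in $z$, around this point if, for some
$\delta>0$,
\[
B(w,Ct)\subset G(B(y,t)\times\{z\})
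\]
whenever $(y,z,w)\in\Gr G\cap B((\bar y,\bar z,\bar w),\delta)$ and $0<t<\delta$.

(ii) $G$ is $D$-Lipschitz-like in $z$, uniformly in $y$, around this point if, for
some $\delta>0$,
\[
d(w,G(y,z'))\leq D\,d(z,z')
\]
whenever $(y,z,w)\in\Gr G\cap B((\bar y,\bar z,\bar w),\delta)$ and
$z'\in B(\bar z,\delta)$.
\end{df}

Each of the properties above persists when $\delta$ is decreased. In \cite{DS1}
the Lipschitz-like properties are written as inclusions, such as
$F(x)\cap V\subset F(x')+M\Vert x-x'\Vert\,\overline{B}(0,1)$ with $V$ a
neighborhood of $\bar y$. These imply our inequalities with the same constants.

\section{Linear openness of compositions by nested balls}

We state the theorem in metric spaces, since the proof makes no use of a linear
structure.

\begin{thm}[Durea and Strugariu]
\label{main}
Let $F_1:X\rightrightarrows Y$, $F_2:X\rightrightarrows Z$ and
$G:Y\times Z\rightrightarrows W$ act between metric spaces, and put
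\[
H(x):=G(F_1(x)\times F_2(x)),\qquad x\in X.
\]
Let $\bar y\in F_1(\bar x)$, $\bar z\in F_2(\bar x)$ and
$\bar w\in G(\bar y,\bar z)$. Assume that, for some $L,M,C>0$ and $D\geq0$:

(i) $\Gr F_1$ and $\Gr F_2$ are locally complete around $(\bar x,\bar y)$ and
$(\bar x,\bar z)$, respectively, and $\Gr G$ is locally closed around
$(\bar y,\bar z,\bar w)$;

(ii) $F_1$ is $L$-open around $(\bar x,\bar y)$;

(iii) $F_2$ is $M$-Lipschitz-like around $(\bar x,\bar z)$;

(iv) $G$ is $C$-open in $y$, uniformly in $z$, around $(\bar y,\bar z,\bar w)$;

(v) $G$ is $D$-Lipschitz-like in $z$, uniformly in $y$, around
$(\bar y,\bar z,\bar w)$;

(vi) $MD<LC$.

\noindent Then there is $\varepsilon>0$ such that
\begin{equation}
B(w_0,(LC-MD)\rho)\subset H(B(x_0,\rho)) \label{goal}
\end{equation}
for all $\rho\in(0,\varepsilon)$ and all
$(x_0,y_0,z_0,w_0)\in B((\bar x,\bar y,\bar z,\bar w),\varepsilon)$ with
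$y_0\in F_1(x_0)$, $z_0\in F_2(x_0)$ and $w_0\in G(y_0,z_0)$. In particular,
(\ref{goal}) holds for $(x_0,w_0)=(\bar x,\bar w)$.
\end{thm}

\noindent\textbf{Proof.} Divide the metrics of $Y$, $Z$ and $W$ by $L$, $M$ and
$LC$, respectively. This affects neither the neighborhoods nor (i). In the new
metrics, which we use from now on, (ii)--(iv) hold with constant $1$, (v) holds
with constant
\[
q:=\frac{MD}{LC}<1,
\]
and the left-hand side of (\ref{goal}) is $B(w_0,(1-q)\rho)$.

Choose one $\delta>0$ that serves in (i)--(v), and put $\varepsilon:=\delta/3$.
Fix $\rho$, $v_0:=(x_0,y_0,z_0)$ and $w_0$ as in the statement, and let
$d(u,w_0)<(1-q)\rho$. A small increase of $q$ preserves this inequality, and also
(v) with the same $\delta$, so we may assume $q>0$. By the triangle inequality,
\begin{equation}
B(v_0,\rho)\times B(u,\rho)\subset B((\bar x,\bar y,\bar z,\bar w),\delta).
\label{local}
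\end{equation}

For $v=(x,y,z)$ and $0<r\leq\rho$, call the pair $(v,r)$ \emph{admissible} if
$B(v,r)\subset B(v_0,\rho)$ and
\begin{equation}
y\in F_1(x),\qquad z\in F_2(x),\qquad d(u,G(y,z))<(1-q)r. \label{adm}
\end{equation}
The pair $(v_0,\rho)$ is admissible. Given any admissible $(v,r)$, put
$t:=(1-q)r$ and pick $w\in G(y,z)$ with $d(u,w)<t$. Then, in turn,
\[
\begin{array}{ll}
\text{by (iv),} & \text{there is } y'\in B(y,t)\text{ with } u\in G(y',z);\\[3pt]
\text{by (ii),} & \text{there is } x'\in B(x,t)\text{ with } y'\in F_1(x');\\[3pt]
\text{by (iii),} & \text{there is } z'\in B(z,t)\text{ with } z'\in F_2(x');\\[3pt]
\text{by (v),} & d(u,G(y',z'))\leq q\,d(z,z')<qt=(1-q)\,qr.
\end{array}
\]
Each assumption applies because of (\ref{local}): we have $t<r\leq\rho<\delta$,
so $u,w\in B(u,\rho)$ and all the other points involved are coordinates of points
of $B(v,r)$. The point $v':=(x',y',z')$ satisfies $d(v,v')<t=r-qr$. Hence
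\begin{equation}
\overline{B}(v',qr)\subset B(v,r), \label{nest}
\end{equation}
and $(v',qr)$ is admissible.

Starting from $(v_0,\rho)$, we thus obtain admissible pairs $(v_n,q^n\rho)$ whose
balls are nested as in (\ref{nest}). The radii tend to $0$, so the centers
$v_n=(x_n,y_n,z_n)$ form a Cauchy sequence. By (i) and (\ref{local}), $(x_n,y_n)$
converges in $\Gr F_1$ and $(x_n,z_n)$ converges in $\Gr F_2$. Therefore
\begin{equation}
v_n\to(\hat x,\hat y,\hat z)\in\overline{B}(v_1,q\rho)\subset B(v_0,\rho),
\qquad \hat y\in F_1(\hat x),\quad \hat z\in F_2(\hat x). \label{limit}
\end{equation}
By (\ref{adm}) there are $w_n\in G(y_n,z_n)\cap B(u,q^n\rho)$. Since $w_n\to u$,
(i) and (\ref{local}) give $u\in G(\hat y,\hat z)$. So $u\in H(\hat x)$ with
$\hat x\in B(x_0,\rho)$, which proves (\ref{goal}).\hfill$\square$

\begin{rmk}
In Banach spaces a locally closed graph is locally complete, so the assumptions
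of \cite[Theorem 3.4]{DS1} imply (i)--(vi). Theorem \ref{main} contains both
conclusions of that result: the one at the reference point, for
$\rho<\varepsilon$, and the one at all quadruples within $\varepsilon/2$ of it,
for $\rho<\varepsilon/2$. The rate is the same, and $D=0$ is allowed. The metric
result \cite[Theorem 3.2]{DS2} is contained in it as well.
\end{rmk}

\section{From openness to fixed points}

The main application in \cite{DS1} is the estimate of Dontchev and Frankowska
\cite{DF} for the distance to the fixed points of $F_1^{-1}F_2$. We include the
deduction, which follows \cite[Theorem 4.4]{DS1}, to show that it needs no
auxiliary result either.

\begin{cor}
Let $X$ be a metric space and $Y$ a normed space. Suppose that the graphs of
$F_1,F_2:X\rightrightarrows Y$ contain $(\bar x,\bar y)$ and are locally complete
around it. Suppose also that, around this point, $F_1$ is $L$-open and $F_2$ is
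$M$-Lipschitz-like, with $0<M<L$. Put
$S:=\{x\in X\mid F_1(x)\cap F_2(x)\neq\emptyset\}$. Then, for some
$\alpha,\beta>0$ and all $x\in B(\bar x,\alpha)$,
\[
d(x,S)\leq(L-M)^{-1}\,d\bigl(F_1(x)\cap B(\bar y,\beta),F_2(x)\bigr).
\]
\end{cor}

\noindent\textbf{Proof.} Theorem \ref{main} applies to $G(y,z):=\{y-z\}$, with
$C=D=1$, $\bar z=\bar y$ and $\bar w=0$, and provides a number $\varepsilon>0$.
Choose $\beta>0$ with $3\beta<\varepsilon$ and $2\beta<(L-M)\varepsilon$. Since
$F_2$ is Lipschitz-like, there is $\alpha\in(0,\varepsilon)$ such that
$d(\bar y,F_2(x))<\beta$ for all $x\in B(\bar x,\alpha)$.

Fix such an $x$ and let $y\in F_1(x)\cap B(\bar y,\beta)$; if there is no such
$y$, the estimate is trivial. Then $d(y,F_2(x))<2\beta$. For any $\rho$ with
$d(y,F_2(x))<(L-M)\rho<2\beta$, pick $z\in F_2(x)$ with
$\Vert y-z\Vert<(L-M)\rho$. We have $\rho<\varepsilon$, and $(x,y,z,y-z)$ lies in
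$B((\bar x,\bar y,\bar y,0),\varepsilon)$. So (\ref{goal}) gives
$0\in H(B(x,\rho))$, whence $d(x,S)<\rho$. It remains to take the infimum over
$\rho$ and then over $y$.\hfill$\square$

\section{Further remarks}

We indicate what has become of the steps in the earlier proofs, with particular
attention to the iteration in \cite{DS2}.

\begin{itemize}
\item Both \cite{DS1} and \cite{DS2} first prove that the partial inverse
$\Gamma(z,w):=\{y\mid w\in G(y,z)\}$ is Lipschitz-like in the pair $(z,w)$. But
$z$ is held fixed while $y$ is corrected, so assumption (iv) is enough.

\item In \cite{DS2}, openness is converted into metric regularity, and each step
is measured against the actual residual. The distances involved need not be
attained. Each of the four corrections therefore carries an error term, the ratio
$q$ must be enlarged to absorb these terms, and a zero residual must be treated
separately. The strict inequality in (\ref{adm}), with its prescribed radius,
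passes through the four corrections without loss.

\item In \cite{DS2}, the number $\varepsilon$ is subject to nine inequalities.
Geometric sums are then estimated to keep each coordinate in its neighborhood, to
obtain the Cauchy property, and to locate the limit. Here $\varepsilon=\delta/3$,
and these three facts all follow from (\ref{nest}).

\item The variational proofs in \cite{DS1,DHNS,CDPS} use completeness through the
Ekeland principle. Here it is used only for the convergence of the centers of
nested balls.
\end{itemize}

The proof also locates the intermediate points of the solution. In the original
metrics, (\ref{limit}) says that $\hat y\in B(y_0,L\rho)$ and
$\hat z\in B(z_0,M\rho)$. Neither these bounds nor the rate in (\ref{goal}) can be
improved, as is shown on the real line by $F_1(x)=\{Lx\}$, $F_2(x)=\{Mx\}$ and
$G(y,z)=\{Cy-Dz\}$.

\end{document}
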